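\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\TT{\mathbb{T}}
\newcommand\Aff{\mathbb{A}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\newcommand\cO{\mathcal{O}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\rH{\mathrm{H}}
\newcommand\frakm{\mathfrak{m}}
\newcommand\frakE{\mathfrak{E}}
\newcommand\wt{\widetilde}
\newcommand\fl[1]{\lfloor #1\rfloor}
\newcommand\pow[1]{\llbracket #1\rrbracket}
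\newcommand\Def{\mathrm{Def}}
\newcommand\DefqG[1]{\mathrm{Def}^{\mathrm{qG}}_{#1}}
\newcommand\stack[1]{\mathcal{M}^\mathrm{Kss}_{#1}}
\newcommand\modspace[1]{M^\mathrm{Kps}_{#1}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\lct{lct}

\title{K-stable Fano varieties with prescribed obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a proper ideal of $\QQ[x_1,\dots,x_s]$ whose radical is generated by monomials. We construct a K-stable Fano variety with trivial automorphism group whose miniversal qG-deformation ring is exactly $\CC\pow{x_1,\dots,x_s}/I$. Thus every scheme structure over $\QQ$ on a union of coordinate subspaces occurs as a germ of K-moduli, and every fat point over $\QQ$ is a connected component of K-moduli. Monomial ideals occur at K-stable points in every dimension $n\geq 4$.
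\end{abstract}

\maketitle

\section{Introduction}

The base field is $\CC$. By a Fano variety we mean a projective klt variety with ample anticanonical divisor.

K-semistable Fano varieties of dimension $n$ and volume $v$ are parametrised by an algebraic stack $\stack{n,v}$, which has a projective good moduli space $\modspace{n,v}$ (see \cite{Xu}). The singularities of the stack are those of the bases of miniversal qG-deformations. For $n=2$ these bases are smooth \cite{HP,ACC}.

Kaloghiros and Petracci \cite{KP} found obstructed K-polystable toric Fano varieties in every dimension $n\geq3$. Petracci \cite{Pet} showed that the number of local branches of K-moduli is unbounded in each of these dimensions, and raised the question whether K-moduli satisfies Murphy's law in the sense of Vakil \cite{Vakil}. Toric varieties are never K-stable. The K-stable locus was treated by Petracci and Villa \cite[Theorem~1.1]{PV}: for $n=3$ and $n\geq5$ there is a K-stable Fano $n$-fold with trivial automorphism group and non-reduced deformation space. In their examples this space is the product of $\Spec\CC[x_1,x_2]/(x_1^2,x_2^2)$ with a smooth germ, and the case $n=4$ is left open there.

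We show that the non-reduced structure can be prescribed at will, on any union of coordinate subspaces, and that no smooth factor is needed.

\begin{theorem}\label{thm:main}
Let $I$ be a proper ideal of $\QQ[x_1,\dots,x_s]$ whose radical is generated by monomials. Then there exists a K-stable Fano variety $Y$ with trivial automorphism group such that the hull of $\DefqG{Y}$ is isomorphic to $\CC\pow{x_1,\dots,x_s}/I$.
\end{theorem}

The hypothesis only concerns the zero set of $I$. It holds for every proper ideal containing a power of $(x_1,\dots,x_s)$, and for every ideal lying between a proper monomial ideal $J$ and a power of $J$. An example with four irreducible components is $(x_1x_2+x_3x_4,\ x_1^2x_2^2)$. For monomial ideals we also control the dimension.

\begin{theorem}\label{thm:monomial}
Fix $n\geq4$ and let $I$ be a proper monomial ideal of $\QQ[x_1,\dots,x_s]$. Then there exists a K-stable Fano $n$-fold $Y$ such that the hull of $\DefqG{Y}$ is isomorphic to $\CC\pow{x_1,\dots,x_s}/I$. If $n\geq5$, then $\Aut(Y)$ is trivial. If $n=4$, then $\Aut(Y)\simeq(\ZZ/2\ZZ)^3$ acts trivially on the hull.
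\end{theorem}

\begin{cor}\label{cor:main}
\begin{enumerate}[label=(\roman*)]
\item Every ring as in Theorem~\ref{thm:main} is the completed local ring of some $\modspace{n,v}$ at a K-stable point. If $I$ is monomial, $n\geq4$ can be prescribed.
\item Let $A$ be a finite local $\QQ$-algebra with residue field $\QQ$. Then, for some $n$ and $v$, the scheme $\Spec(A\otimes_\QQ\CC)$ is a connected component of both $\stack{n,v}$ and $\modspace{n,v}$.
\item For some $v$, the K-stable loci of $\stack{4,v}$ and $\modspace{4,v}$ are not reduced.
\end{enumerate}
\end{cor}

\begin{remark}
These results do not classify the singularities of K-moduli. The reduced structure is restricted, the coefficients are rational, and we prove nothing new for $n=3$. In Theorem~\ref{thm:main} the dimension of $Y$ depends on $I$. Large dimension is used only for K-stability: the same construction gives a Fano $5$-fold, not necessarily K-stable, with the same hull.
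\end{remark}

\subsection*{Idea of the proof of Theorem~\ref{thm:main}}
Consider a smooth variety $B$ with effective divisors satisfying linear relations, such as $D_1+D_2=D_3+D_4$. We encode the relations in a fan and build a Fano variety $X$ on which a torus $T$ acts with rational quotient $B$. The group $T$ is normalised by a finite group $\Gamma$ of automorphisms of $X$. The $(T\rtimes\Gamma)$-equivariant deformations of $X$ are the deformations of $B$ and of the divisors which preserve the relations. We then divide $X$ by a large finite subgroup of $T\rtimes\Gamma$. This removes the torus and all non-equivariant deformations.

It remains to express $I$ by relations between divisors. The variables $x_i$ are the positions of blown-up points on a rational surface. A rigid curve through some of these points has the monomial $x^\alpha$ as a coefficient of its equation. Relations between divisors are multiplicative, whereas the generators of $I$ are sums of monomials. But these monomials are nilpotent modulo $I$, so logarithms turn products into finite sums, and the unwanted terms can be cancelled.

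Passing to a finite quotient is suggested, for toric varieties, in a remark in the introduction of \cite{PV}. The construction of $X$ is an instance of the description of torus actions in \cite{AH06,IS}. The link between equivariant deformations and Minkowski summands goes back to Altmann \cite{Alt}; see also \cite{IV,Filip}. The use of symmetries to reduce K-stability to an estimate on the torus quotient follows S\"u\ss\ \cite{Suess}. Our surface is presented by a toric model, as in \cite{GHK}.

\subsection*{Outline}
After the preliminaries in \S\ref{sec:prel}, in \S\ref{sec:fan} we attach a fan to a system of linear equations. In \S\ref{sec:X} we construct $X$, and in \S\ref{sec:Y} its quotient $Y$. In \S\ref{sec:surface} we attach a rational surface to $I$. The main results are deduced in \S\ref{sec:final}.

\subsection*{Notation and conventions}
From now on $(A,\frakm)$ is an artinian local $\CC$-algebra with residue field $\CC$. A tilde denotes an object over $A$, and its \emph{reduction} is taken modulo $\frakm$. We write $N$ for a lattice of rank $r$, $M$ for its dual, and $T=N\otimes\CC^*$. The support function of a polytope $Q$ is $h_Q(u)=\max_{v\in Q}\langle u,v\rangle$.

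\section{Preliminaries}\label{sec:prel}

\subsection{qG-deformations and graded rings}
For a Fano variety $X$ let $R(X)=\bigoplus_{m\geq0}\rH^0(X,-mK_X)$. The functor $\DefqG{X}$ is the deformation functor of the index $1$ cover stack of $X$. If a reductive group $H$ acts on $X$, and $R=R(X)$, we write $\Def_R^H$ for the functor of graded $H$-equivariant flat deformations of $R$. Its tangent space is the $H$-invariant part of the finite-dimensional space $(\TT^1_R)_0$, and $(\TT^2_R)_0^H$ is an obstruction space (cf.\ \cite{Rim}).

\begin{lemma}\label{lem:quotient}
Let a finite group $G$ act on a Fano variety $X$ of dimension $\geq3$, freely outside a closed subset of codimension $\geq3$. Then $Y=X/G$ is Fano, $R(Y)=R(X)^G$, and $\DefqG{Y}\simeq\Def^G_{R(X)}$.
\end{lemma}

\begin{proof}
The first two assertions hold because $X\to Y$ is \'etale in codimension~$1$. Kawamata--Viehweg vanishing and Serre duality give $\rH^i(Y,mK_Y)=0$ for $0<i<\dim Y$ and all $m\in\ZZ$. Hence $R(Y)$ is Cohen--Macaulay, and likewise $R(X)$.

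The index $1$ cover stack of $Y$ is the quotient by $\Gm$ of the punctured spectrum of $R(Y)$ \cite{AH11}. To a deformation of this stack we associate its anticanonical ring, which is flat by the vanishing above. To a graded deformation of $R(Y)$ we associate the quotient of its punctured spectrum. These constructions are mutually inverse, because $\rH^1(Y,\cO_Y)=0$ implies that the anticanonical bundle has only one lift.

We conclude as in \cite{Sch}. Let $U\subset\Spec R(X)$ be the open subset where $G$ acts freely. Its complement has codimension $\geq3$, so $\rH^0(U,\cO)=R(X)$ and $\rH^1(U,\cO)=0$. Therefore restriction and taking global functions identify the deformations of $R(X)$ with those of $U$. The same holds for $R(Y)$ and $U/G$. Finally, the \'etale $G$-torsor $U\to U/G$ lifts uniquely to any deformation of $U/G$. All these identifications are $\Gm$-equivariant.
\end{proof}

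\subsection{Divisors on infinitesimal deformations}\label{sec:divisors}
Let $B$ be a smooth projective variety with $\rH^1(B,\cO_B)=0$. Let $\wt B$ be a deformation over $A$, with local ring $\wt K$ at the generic point, and let $\Div(\wt B)$ be its group of Cartier divisors. We will use the following facts.
\begin{itemize}
\item The divisors with zero reduction are the $\dv(g)$ with $g\in1+\frakm\wt K$, and $g$ is unique up to a constant. By the logarithm they form a $\QQ$-vector space, and the same is true locally on $B$. So $\Div(\wt B)$ is torsion-free, and an element of $\Div(\wt B)_\QQ$ with integral reduction lies in $\Div(\wt B)$.
\item Since $\wt B$ is $S_2$, effectivity can be checked at points of codimension $1$. An effective germ with zero reduction is zero.
\item An effective divisor $Z$ with $h^0(B,Z)=1$ has at most one effective lift. Indeed, $\cO_B(Z)$ has at most one lift, and the module of sections of this lift has length at most that of $A$.
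\end{itemize}

\subsection{Piecewise linear functions}
Let $\Sigma$ be a complete rational fan in $M_\RR$, whose cones may contain lines, and let $V$ be a $\QQ$-vector space. A function $f\colon M\to V$ is \emph{$\Sigma$-linear} if it agrees with a linear function $f_\sigma$ on each maximal cone $\sigma$. Let $\tau=\sigma'\cap\sigma''$ be a wall, and let $d\in N$ be its primitive normal which is non-negative on $\sigma'$. The \emph{kink} $\kappa_\tau(f)\in V$ is defined by $f_{\sigma'}-f_{\sigma''}=\langle\cdot,d\rangle\kappa_\tau(f)$. For example, the kinks of $h_Q$ on the normal fan of $Q$ are the lattice lengths of the edges of $Q$.

There are lattice points $u'\in\sigma'$ and $u''\in\sigma''$ with $\langle u',d\rangle=1$ and $u'+u''\in\tau$. For these,
\begin{equation}\label{eq:kink}
f(u')+f(u'')-f(u'+u'')=\kappa_\tau(f).
\end{equation}
For arbitrary $u',u''\in M$ there are integers $n_\tau\geq0$, independent of $f$, such that
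\begin{equation}\label{eq:sum_kinks}
f(u')+f(u'')-f(u'+u'')=\sum_\tau n_\tau\kappa_\tau(f).
\end{equation}
To see this, take a maximal cone $\sigma$ containing $u'+u''$. Compute $(f-f_\sigma)(u')$ and $(f-f_\sigma)(u'')$ by following the segments from a general point of $\sigma$ to $u'$ and to $u''$.

\subsection{K-stability}\label{sec:Kstab}
Let $\frakE$ be a prime divisor over a Fano variety $X$, with log discrepancy $A_X(\frakE)$. The number $S_X(\frakE)$ is the limit, as $m\to\infty$, of the mean of $\ord_\frakE/m$ over a basis of $\rH^0(X,-mK_X)$ compatible with the filtration by $\ord_\frakE$. It is strictly less than the supremum of $\ord_\frakE/m$ over all non-zero sections of all degrees $m>0$ \cite{BJ}. We use three results.
\begin{itemize}
\item If a reductive group $H$ acts on $X$ and $S_X(\frakE)<A_X(\frakE)$ for every $H$-invariant $\frakE$, then $X$ is K-polystable \cite[Corollary~4.14]{Zhuang}.
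\item If $X$ is K-polystable and a finite group $G$ acts freely in codimension $1$, then $X/G$ is K-polystable \cite[Theorem~1.2]{LZ}.
\item A K-polystable Fano variety with finite automorphism group is K-stable.
\end{itemize}

\section{A complete fan}\label{sec:fan}

Let $\zeta$ be a primitive fifth root of unity. We consider the following lattices $N$ with a finite group $\Gamma$ of automorphisms:
\begin{enumerate}[label=(\alph*)]
\item $N=\ZZ^3$ and $\Gamma=\{\pm1\}$;
\item $N=\ZZ[\zeta]^{r/4}$ and $\Gamma=\{\pm\zeta^i\}$, where $r$ is a positive multiple of $4$.
\end{enumerate}
In both cases $\gamma-1$ is invertible on $N_\QQ$ for $1\neq\gamma\in\Gamma$. The fixed subgroup $T^\Gamma$ is $(\ZZ/2\ZZ)^3$ in case (a). It is trivial in case (b), because $1+\zeta$ is a unit.

\begin{proposition}\label{prop:fan}
Consider a system of equations $\sum_{i=1}^b c_{ki}x_i=0$, for $k=1,\dots,q$, with integer coefficients. There exist a $\Gamma$-invariant complete fan $\Sigma_1$ in $M_\RR$ and, naturally in the $\QQ$-vector space $V$, a linear bijection $\Phi$ from the solutions $x\in V^b$ to the $\Gamma$-invariant $\Sigma_1$-linear functions $M\to V$, such that:
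\begin{enumerate}[label=(\roman*)]
\item the values of $\Phi(x)$ are integral combinations of the $x_i$;
\item the kinks of $\Phi(x)$ are non-negative integral combinations of the $x_i$;
\item each $x_i$ is the kink of $\Phi(x)$ along some wall.
\end{enumerate}
The coefficients in (i) and (ii), and the walls in (iii), do not depend on $V$ or $x$.
\end{proposition}

\begin{proof}
\emph{Case (a).} We may assume $q\geq1$. Choose lattice triangles $S_1,\dots,S_q$ in $\RR^2$ with pairwise non-parallel edges, and let $Q=\sum_k(S_k+(-S_k))$. For integers $0\ll n_1\ll\dots\ll n_b$ set
\[
h_i=n_ih_Q+\sum_kc_{ki}h_{S_k}.
\]
These are support functions of lattice polygons with the same normal fan as $Q$, and $0<h_1<\dots<h_b$ away from the origin.

Write the points of $\RR^3$ as $(u,t)\in\RR^2\times\RR$, and let $\rho$ range over the maximal cones of the normal fan of $Q$. Let $\Sigma_0$ be the fan whose maximal cones are
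\[
\{u\in\rho,\ -h_1(-u)\leq t\leq h_1(u)\},\quad
\{u\in\rho,\ h_i(u)\leq t\leq h_{i+1}(u)\},\quad
\{t\geq h_b(u)\}
\]
and their negatives. For a solution $x$ put
\[
\varphi_x(u,t)=\sum_i\max\{h_i(u),t\}\,x_i\qquad\text{for }t\geq0.
\]
Since $\varphi_x(u,0)=h_Q(u)\sum_in_ix_i$ is even, $\varphi_x$ extends to an even $\Sigma_0$-linear function. Its kink along the graph of $h_i$ is $x_i$. Its kinks along the vertical walls are combinations of the $x_i$ whose coefficients are zero or kinks of the $h_i$. So (i)--(iii) hold.

Conversely, let $f$ be even and $\Sigma_0$-linear. Between two consecutive graphs the slope $\partial f/\partial t$ does not depend on $\rho$, because adjacent cones share a vertical wall. In the middle layer the slope is zero, as $f$ is even. Let $x_i$ be its jump along the graph of $h_i$. Then for $t\geq0$ we have $f=\psi(u)+\sum_i\max\{h_i(u),t\}x_i$, and $\psi$ is linear because $f$ is linear on the top cone. Evenness at $t=0$ reads
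\[
2\psi+\sum_k(h_{S_k}-h_{-S_k})\sum_ic_{ki}x_i=0.
\]
The kink along the outer normal of an edge of $S_k$ gives $\sum_ic_{ki}x_i=0$. Hence $\psi=0$ and $f=\varphi_x$. We take $\Sigma_1=\Sigma_0$ and $\Phi(x)=\varphi_x$.

\smallskip
\emph{Case (b).} We choose an embedding $\iota\colon\ZZ^3\to\ZZ[\zeta]\subseteq N$ with saturated image and with the following property. If $d_1,d_2,d_3$ are normals of walls of $\Sigma_0$ and $\gamma_1,\gamma_2,\gamma_3$ are fifth roots of unity, then the vectors $\gamma_i\iota(d_i)$ are linearly independent in each of these two situations:
\begin{itemize}
\item the $\gamma_i$ are distinct;
\item $\gamma_1=\gamma_2\neq\gamma_3$, and $d_1,d_2$ are linearly independent.
\end{itemize}
Saturated embeddings are Zariski dense, so it suffices to satisfy each condition separately over $\CC$. After diagonalising $\zeta$, the map $\iota$ is given by four linear forms $\ell_a$, and the three vectors form the matrix $(\gamma_i^a\ell_a(d_i))_{1\leq a\leq4,\,1\leq i\leq3}$. In the first situation take $\ell_1=\ell_2=\ell_3$ general, which gives a Vandermonde minor. In the second take $\ell_1=\ell_2$ and $\ell_3$ general.

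Let $p\colon M\to\ZZ^3$ be dual to $\iota$. Let $\Sigma_1$ be the common refinement of the five fans $(p\circ\zeta^i)^{-1}\Sigma_0$, and set $\Phi(x)=\sum_{i=0}^4\varphi_x\circ p\circ\zeta^i$. Walls of different fans are not parallel and $\iota$ preserves primitivity, so (i)--(iii) hold. In particular $\Phi$ is injective.

Let $f$ be $\Gamma$-invariant and $\Sigma_1$-linear, and take a general point of a codimension $2$ cone of $\Sigma_1$. By the choice of $\iota$, either all walls through this point come from one of the five fans, or exactly two walls, of different fans, cross there. In the latter case $f$ has the same kink on the two halves of each wall. Hence the kink of $f$ is constant along $p^{-1}(\tau)$ for each wall $\tau$ of $\Sigma_0$. By the former case, these constants satisfy the balancing condition around every ray of $\Sigma_0$. They are therefore the kinks of a $\Sigma_0$-linear function, which can be taken even, hence equal to some $\varphi_x$. Then $f-\Phi(x)$ has no kinks. Being linear and even, it vanishes.
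\end{proof}

We also need some auxiliary polytopes. Fix a $\Gamma$-invariant Euclidean norm on $M_\RR$.

\begin{lemma}\label{lem:polytopes}
Fix finitely many lines in $N_\QQ$.
\begin{enumerate}[label=(\roman*)]
\item There is a $\Gamma$-invariant lattice polytope of dimension $\min\{r,4\}$ with primitive vertices, whose edges have lattice length $1$ and are not parallel to the given lines.
\item Let $a_0,\dots,a_l$ and $\varepsilon$ be positive. For all $t\gg0$ there are lattice polytopes $Q_0,\dots,Q_l$ with primitive vertices, whose group of linear symmetries is $\Gamma$, and such that $\bigl|h_{Q_i}(u)-ta_i|u|\bigr|\leq\varepsilon t|u|$. Moreover, no edge of $Q_i$ is parallel to a given line or to an edge of another $Q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In case (a) take the image of the standard octahedron under a general element of $\mathrm{GL}_3(\ZZ)$. In case (b) take the convex hull of $(1+\zeta)^j\Gamma\subset\ZZ[\zeta]$ for $j\gg0$. This works because any two distinct fifth roots of unity extend to a basis of $\ZZ[\zeta]$, and no positive power of the unit $1+\zeta$ is rational.

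(ii) For each $i$ choose more than $2r$ points near the sphere of radius $a_i$ in $N_\RR$, whose $\Gamma$-translates are the vertices of a polytope close to the ball. Choose all coordinates algebraically independent. Then the conditions on the edges hold. The matrix of a linear symmetry $g$ has entries in the field generated by at most $2r$ of the points. If $v$ is a further point, then $g(v)=\gamma v'$ for some $\gamma\in\Gamma$ and one of the points $v'$. Algebraic independence forces $v'=v$ and $g=\gamma$.

All these conditions are open. We conclude by scaling by $t$ and moving to nearby primitive vectors, which exist in every sufficiently large dilate of an open ball.
\end{proof}

\section{A Fano variety with a torus action}\label{sec:X}

\begin{definition}\label{def:system}
A \emph{divisor system} consists of the following data.
\begin{itemize}
\item A smooth projective variety $B$ of positive dimension.
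\item Non-zero reduced divisors $E_j$ without common components, and integers $\mu_j\geq2$. Set $\Delta=\sum_j(1-1/\mu_j)E_j$. We require that $L=-(K_B+\Delta)$ is nef and big, and that the identity is the only automorphism of $B$ preserving every $E_j$.
\item Effective divisors $D_i$ and relations $\sum_ic_iD_i=\sum_jb_jE_j$ which they satisfy. The coefficients are integers, and $b_j=0$ unless $4$ divides $\mu_j$.
\end{itemize}
All collections are finite, and there is at least one $E_j$. We let $\cD(A)$ be the set of isomorphism classes of deformations $\wt B$ with effective lifts $\wt E_j$, $\wt D_i$ satisfying the same relations.

The system is of \emph{type I} if $\sum E_j+\sum D_i$ has simple normal crossing support, $L$ is ample, and $(B,\Delta+\Xi)$ is log canonical for every effective $\Xi\sim_\QQ L$.

It is of \emph{type II} if there are effective divisors $Z_1,\dots,Z_l$ such that:
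\begin{enumerate}
\item $\sum E_j+\sum D_i+\sum Z_i$ has simple normal crossing support;
\item $h^0(B,mZ_i)=1$ for all $m\geq1$, and $Z_i$ has an effective lift to every object of $\cD$;
\item there are non-negative rational combinations $Z^+$, $Z^-$ of the $Z_i$ such that $Z^+\sim_\QQ L$, the pair $(B,\Delta+Z^+)$ is klt, and $L-\varepsilon Z^-$ is ample for $0<\varepsilon\ll1$.
\end{enumerate}
\end{definition}

In both cases $L$ is semiample and $\rH^1(B,\cO_B)=0$. This section and the next prove the following result.

\begin{theorem}\label{thm:realisation}
Consider either a system of type I and a lattice from \S\ref{sec:fan} of rank $r\in\{3,4\}$, or a system of type II and a lattice from \S\ref{sec:fan} of sufficiently large rank $r$. Then there exists a K-stable Fano variety $Y$ of dimension $\dim B+r$ such that $\DefqG{Y}$ and $\cD$ have the same hull. Moreover $\Aut(Y)\simeq T^\Gamma$, and this group acts trivially on the hull.
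\end{theorem}

\subsection{Notation and setting}\label{sec:setting}
Apply Proposition~\ref{prop:fan} to the equations $\sum c_ix_i=\sum2b_jx'_j$, with one variable $x_i$ for each $D_i$ and one variable $x'_j$ for each $j$ with $4\mid\mu_j$. The divisors $x_i=D_i$ and $x'_j=E_j/2$ form a solution. Define a $\Gamma$-invariant function $\Theta\colon M\to\Div(B)_\QQ$ by
\begin{equation}\label{eq:Theta}
\Theta=\Phi(D_i,E_j/2)+\sum_j\frac{h_{P_j}}{\mu_j}E_j+\sum_{i=1}^lh_{Q_i}Z_i,
\end{equation}
and extend it homogeneously to $M_\QQ$. Here $l=0$ for type I. The polytopes $P_j$ are given by Lemma~\ref{lem:polytopes}(i), and $Q_0,\dots,Q_l$ by Lemma~\ref{lem:polytopes}(ii). We choose them so that no two of the following fans have parallel walls: $\Sigma_1$, the normal fans of the $P_j$, and those of $Q_1,\dots,Q_l$. Let $\Sigma$ be the common refinement of these fans. Its cones are strictly convex, and all kinks of $\Theta$ are effective.

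Let $\square=\{h_{Q_0}\leq1\}\subset M_\RR$. A \emph{weight} is a pair $w=(m,u)\in\ZZ_{\geq0}\times M$ with $u\in m\square$. Fix a rational top form $\omega$ on $B$, let $K_B=\dv(\omega)$, and set
\[
\Psi(m,u)=mL-\Theta(u),\qquad R_w=\rH^0(B,\fl{\Psi(w)}),\qquad R=\bigoplus_wR_w\chi^w.
\]
The subring $R^T=\bigoplus_m\rH^0(B,\fl{mL})$ does not depend on our choices. Fix $m_0$ such that its even part is generated in degrees $\leq m_0$. We arrange that
\begin{equation}\label{eq:small}
m_0\square\cap M=\{0\},\qquad\Psi(m,u)\text{ is ample for every weight with }u\neq0.
\end{equation}
For type I it is enough to take $Q_0$ large.

For type II we are more specific. For an effective $\QQ$-divisor $\Xi$ put $\|\Xi\|=1/\lct(B,\Delta;\Xi)$. This function is homogeneous, monotone and subadditive. It is bounded by a constant $c_0$ on the effective divisors $\QQ$-linearly equivalent to $L$. Choose $\eta>0$ and $0<\rho_0<\rho<1$ with
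\[
\|Z^+\|\leq1-3\eta,\qquad c_0(1-\rho_0)\leq\eta.
\]
Next choose a small $\delta>0$, then a large $r$, then a small $\varepsilon$, and finally a large $t$. In Lemma~\ref{lem:polytopes}(ii) take $a_0=1/\rho$, and let $a_i$ be the coefficient of $Z_i$ in $Z^++\delta Z^-$, discarding $Z_i$ if this coefficient is zero. With $\lambda=t|u|$, the polytope $\square$ approximates the ball $\{\lambda\leq\rho\}$, and
\begin{equation}\label{eq:approx}
\Theta(u)=\lambda\bigl(Z^++\delta Z^-+o(1)\bigr),\qquad\Psi(1,u)\equiv(1-\lambda)L-\lambda\bigl(\delta Z^-+o(1)\bigr).
\end{equation}
The error term tends to zero uniformly in $u$ as $\varepsilon\to0$ and $t\to\infty$. So \eqref{eq:small} holds.

\begin{proposition}\label{prop:fano}
The scheme $X=\Proj R$, taken with respect to $m$, is a Fano variety of dimension $\dim B+r$ with $R(X)=R$. The group $H=T\rtimes\Gamma$ acts on it.
\end{proposition}

\begin{proof}
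Let $C$ be a prime divisor of $B$. Put $\mu_C=\mu_j$ if $C\subseteq E_j$, and $\mu_C=1$ otherwise. The coefficient of $C$ in $\Theta$ is convex, so it is the support function of a polytope $Q_C$.

For every vertex $v$ of $Q_C$, the vector $(\mu_C,\mu_Cv)$ is a primitive element of $\ZZ\oplus N$. Indeed, $v\in N$ if $\mu_C=1$. If $C\subseteq E_j$, then $v=v'/\mu_j+v''$, where $v'$ is a vertex of $P_j$, and either $v''\in N$, or $2v''\in N$ and $4\mid\mu_j$. Hence $\mu_jv\equiv v'$ modulo every prime factor of $\mu_j$.

Let $X'=\Proj_B\bigoplus_w\cO_B(\fl{\Psi(w)})\chi^w$. Identify $\chi^{(m,u)}$ with $\chi^u(\omega\wedge\omega_T)^{-m}$, where $\omega_T$ is the invariant volume form of $T$. Choose \'etale coordinates on $B$ whose coordinate hyperplanes $C_1,\dots,C_d$ contain the supports of $\Delta$ and $\Theta$. Over this chart, $X'$ is the pull-back of the toric variety over $\Aff^d$ associated with the polyhedron
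\[
\{(a,u)\in\RR^d\times\square\mid\mu_{C_i}a_i-\langle u,\mu_{C_i}v\rangle\geq-1\text{ for all }i\text{ and all vertices }v\text{ of }Q_{C_i}\}.
\]
Here sections are written in terms of the logarithmic volume form. Every facet is at lattice distance $1$ from the origin. Therefore $X'$ is klt, $\cO_{X'}(m)=\cO_{X'}(-mK_{X'})$, and $R$ is the anticanonical ring of $X'$.

Every $\Psi(w)$ is semiample, so $-K_{X'}$ is semiample. It is big by \eqref{eq:small}. Thus $X'\to X$ is birational and crepant, and $X$ is Fano with $R(X)=R$. The group $H$ acts because $\Theta$ and $\square$ are $\Gamma$-invariant.
\end{proof}

The fractional part $\{\Psi(w)\}$ is at most $\Delta$, and $\fl{\Psi(w)}-K_B-(\Delta-\{\Psi(w)\})=\Psi(w)+L$ is nef and big. By Kawamata--Viehweg vanishing,
\begin{equation}\label{eq:vanishing}
\rH^i(B,\fl{\Psi(w)})=0\qquad\text{for }i>0\text{ and every weight }w.
\end{equation}

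\subsection{K-polystability of $X$}

\begin{proposition}\label{prop:polystable}
The variety $X$ is K-polystable.
\end{proposition}

\begin{proof}
Let $\frakE$ be an $H$-invariant prime divisor over $X$. For a non-zero section $\sigma=f\chi^{(m,u)}\in R$ with $m>0$ put
\[
\Xi_\sigma=L+\tfrac1m\dv(f)=\Theta(u/m)+\Xi'_\sigma,\qquad0\leq\Xi'_\sigma\sim_\QQ\Psi(1,u/m).
\]
The divisor $\Theta(u/m)$ is effective, since its coefficients are convex and even functions of $u$.

Let $X_\square$ be the toric variety of $\square$, with toric boundary $\partial$. Let $A'$ be the log discrepancy of $\frakE$ with respect to the product pair $(B\times X_\square,\Delta+\partial)$. The norm $\prod_{\gamma\in\Gamma}\gamma\sigma=\pm f^{|\Gamma|}\chi^{(m|\Gamma|,0)}$ vanishes to order $|\Gamma|\ord_\frakE(\sigma)$ along $\frakE$. Its inverse is a pluricanonical form whose divisor on $B\times X_\square$ is $-m|\Gamma|(\Delta+\Xi_\sigma+\partial)$. Computing the order of this form along $\frakE$ on the two models gives
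\[
A_X(\frakE)-\tfrac1m\ord_\frakE(\sigma)=A'-\ord_\frakE(\Xi_\sigma).
\]
Since $-K_X$ is ample, some $\sigma$ has $\ord_\frakE(\sigma)=0$. Since $L$ is semiample, some $\sigma$ has $\ord_\frakE(\Xi_\sigma)=0$. Hence $A_X(\frakE)=A'$. The pair $(B\times X_\square,\Delta+c\,\Xi_\sigma+\partial)$ is log canonical for $c=\lct(B,\Delta;\Xi_\sigma)$, so
\begin{equation}\label{eq:order}
\tfrac1m\ord_\frakE(\sigma)=\ord_\frakE(\Xi_\sigma)\leq\|\Xi_\sigma\|\,A_X(\frakE).
\end{equation}

For type I we have $\|\Xi_\sigma\|\leq1$, and so $S_X(\frakE)<A_X(\frakE)$.

For type II we always have $\|\Xi_\sigma\|\leq c_0$. Suppose that $\lambda=t|u/m|\geq\rho_0$. By \eqref{eq:approx}, $\|\Theta(u/m)\|\leq1-3\eta+O(\delta)$. As $L$ is big, we can add an effective divisor to $\Xi'_\sigma$ and obtain a divisor $\QQ$-linearly equivalent to $(1-\lambda+O(\delta))L$. Hence $\|\Xi'_\sigma\|\leq\eta+O(\delta)$. The implied constants do not depend on $r$ or $t$. So $\|\Xi_\sigma\|\leq1-\eta$ if $\delta$ is small.

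By \eqref{eq:vanishing} and Riemann--Roch, the points $u/m$, counted with multiplicity $\dim R_{(m,u)}$, have a limiting distribution on $\square$ with density proportional to $\Psi(1,u)^{\dim B}$. By \eqref{eq:approx} this function lies between two positive constants independent of $r$ and $t$. Hence the region $\{\lambda<\rho_0\}$ has mass at most $c_1(\rho_0/\rho)^r$, with $c_1$ independent of $r$. As $\frakE$ is $T$-invariant, $S_X(\frakE)$ can be computed with bases of weight vectors. Now \eqref{eq:order} gives
\[
S_X(\frakE)\leq\bigl(1-\eta+c_0c_1(\rho_0/\rho)^r\bigr)A_X(\frakE)<A_X(\frakE)
\]
for large $r$. In both cases we conclude by \S\ref{sec:Kstab}.
\end{proof}

\subsection{Equivariant deformations of $X$}
Each of the divisors $\Xi=\Psi(w)$ and $\Xi=\kappa_\tau(\Theta)$ has fractional part of the form $\sum_ja_jE_j$. Given lifts $\wt E_j$, and a lift $\wt\Xi\in\Div(\wt B)_\QQ$, we write $\fl{\wt\Xi}=\wt\Xi-\sum_ja_j\wt E_j\in\Div(\wt B)$.

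\begin{lemma}\label{lem:graded}
The set $\Def^T_R(A)$ is in natural bijection with the set of isomorphism classes of triples $(\wt B,(\wt E_j),\wt\Theta)$ of the following kind. The $\wt E_j$ are effective lifts of the $E_j$ to the deformation $\wt B$. The function $\wt\Theta\colon M\to\Div(\wt B)_\QQ$ is a $\Sigma$-linear lift of $\Theta$, taken modulo linear functions with zero reduction, such that $\fl{\kappa_\tau(\wt\Theta)}$ is effective for every wall $\tau$.
\end{lemma}

\begin{proof}
\emph{Step 1: from triples to rings.} Given a triple, choose a lift $\wt L$ of $L$; one exists because the canonical bundle and the $E_j$ lift. Set
\[
\wt\Psi(m,u)=m\wt L-\wt\Theta(u),\qquad\wt R_w=\rH^0(\wt B,\fl{\wt\Psi(w)}).
\]
By \eqref{eq:vanishing}, $\wt R_w$ is a free $A$-module with reduction $R_w$. By \eqref{eq:sum_kinks},
\[
\fl{\wt\Psi(w'+w'')}-\fl{\wt\Psi(w')}-\fl{\wt\Psi(w'')}=\sum_\tau n_\tau\fl{\kappa_\tau(\wt\Theta)}+\sum_je_j\wt E_j,
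\]
where each $e_j$ is an integer greater than $-1$. This divisor is effective. So $\bigoplus\wt R_w\chi^w$ is a ring, and it is a $T$-equivariant graded deformation of $R$. Divisors with zero reduction are principal, so the choices of $\wt L$ and of the representative $\wt\Theta$ do not affect its isomorphism class.

\smallskip
\emph{Step 2: recovering $\wt B$.} Let $\wt R$ be a $(\ZZ\oplus M)$-graded deformation of $R$. Homogeneous elements with non-zero reduction are non-zero-divisors. Invert them, and choose units lifting $\chi^w$ for $w$ in a basis of $\ZZ\oplus M$. The localisation becomes $\wt K[\ZZ\oplus M]$, where $\wt K$ is a flat lift of $\CC(B)$. In this way every $\wt R_w$ is a submodule of $\wt K$.

Call a weight $w=(m,u)$ \emph{ample} if $u\neq0$ and $\Psi(w)$ is integral and very ample. Say that $w$ lies over a cone if $u$ belongs to that cone. Let $w$ be ample, and let $w'$ be a weight lying over a common cone of $\Sigma$ with $w$. Let $\cL_w(w')\subset\wt K$ be the sheaf on $B$ whose stalk at $b$ consists of the fractions $f/g$ with $f\in\wt R_{w'+kw}$, $g\in\wt R_{kw}$ and $g(b)\neq0$, for some $k\geq0$.

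Then $\cL_w(0)$ is the structure sheaf of the deformation $\Proj\bigoplus_k\wt R_{kw}$ of $B$. The sheaf $\cL_w(w')$ is flat over $A$ with reduction $\cO_B(\fl{\Psi(w')})$, so it is an invertible $\cL_w(0)$-module.

If $w_1,w_2$ are ample and $w_1,w_2,w'$ lie over the same cone, then $\cL_{w_i}(w')\subseteq\cL_{w_1+w_2}(w')$. Equality holds, because it holds modulo $\frakm$. Any two maximal cones containing a given point of $M$ are joined by a chain of such cones in which consecutive ones have non-zero intersection. Hence $\cL_w(w')$ does not depend on $w$. We obtain a deformation $\wt B$ and Cartier divisors $D(w')$ lifting $\fl{\Psi(w')}$, with $\wt R_{w'}\subseteq\rH^0(\wt B,D(w'))$. Multiplication in $\wt R$ shows that
\begin{equation}\label{eq:superadd}
D(w'+w'')-D(w')-D(w'')\quad\text{is effective}
\end{equation}
if $w',w''$ lie over the same cone. The same holds if they lie over adjacent cones and $w'+w''$ lies over the common wall, as one sees by using an ample weight over that wall.

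\smallskip
\emph{Step 3: germs in codimension $1$.} In this step we take germs at the generic point of a prime divisor $C\subset B$. Let $\psi(w)$ be the coefficient of $C$ in $\Psi(w)$, let $\mu=\mu_C$, and let $e=(1,0)$. Then $\psi(w)\in\frac1\mu\ZZ$ and $\psi(e)\in\frac1\mu+\ZZ$. If $\mu\geq2$, let $\wt C=D(\mu e)-\mu D(e)$, which is an effective germ lifting $C$. If $\mu=1$, let $\wt C$ be any such germ. Put
\[
\beta(w)=\fl{\psi(w)}\wt C-D(w).
\]

We claim that $\beta$ is additive over each cone. Let $w',w''$ lie over the same cone. An effective germ with zero reduction vanishes, so \eqref{eq:superadd} gives
\begin{equation}\label{eq:nocarry}
\beta(w'+w'')=\beta(w')+\beta(w'')\qquad\text{if }\{\psi(w')\}+\{\psi(w'')\}<1.
\end{equation}
Together with the definition of $\wt C$, this gives $\beta(ke)=k\beta(e)$ for all $k\geq0$. Given $w$, take $k,k'\geq0$ with $\psi(w+ke)\in\ZZ$ and $\mu\mid k+k'$. Applying \eqref{eq:nocarry} twice,
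\[
\beta(w+ke)+k'\beta(e)=\beta(w+(k+k')e)=\beta(w)+(k+k')\beta(e).
\]
So $\beta(w+ke)=\beta(w)+k\beta(e)$ whenever $\psi(w+ke)\in\ZZ$. This reduces the claim to weights on which $\psi$ is integral, where it follows from \eqref{eq:nocarry}.

Thus $\beta(m,u)-m\beta(e)$ is a $\Sigma$-linear function of $u$, whose kinks we denote by $\kappa_\tau(\beta)$. For a wall $\tau$, take $u',u''$ as in \eqref{eq:kink}, and complete them to weights $w',w''$ on which $\psi$ is integral. Let $\kappa_\tau(\Theta)_C$ be the coefficient of $C$ in $\kappa_\tau(\Theta)$. Then \eqref{eq:superadd} says that
\begin{equation}\label{eq:local_eff}
\fl{\kappa_\tau(\Theta)_C}\wt C+\kappa_\tau(\beta)\quad\text{is effective.}
\end{equation}

\smallskip
\emph{Step 4: recovering the triple.} Let $\wt\Psi(w)=D(kw)/k$ for sufficiently divisible $k$. Its germ at $C$ is $\psi(w)\wt C-\beta(w)$. So $\wt\Psi(m,u)=m\wt L-\wt\Theta(u)$, with $\wt L$ a lift of $L$ and $\wt\Theta$ a $\Sigma$-linear lift of $\Theta$. The germ of $\kappa_\tau(\wt\Theta)$ at $C$ is $\kappa_\tau(\Theta)_C\,\wt C+\kappa_\tau(\beta)$.

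Let $\tau$ be a wall coming from $P_j$, so that $\kappa_\tau(\Theta)=E_j/\mu_j$. By \eqref{eq:local_eff}, $\kappa_\tau(\beta)=0$ at every $C$. Hence $\wt E_j:=\mu_j\kappa_\tau(\wt\Theta)$ has germ $\wt C$ at the components of $E_j$, and germ zero elsewhere. By \S\ref{sec:divisors} it is an effective Cartier divisor.

It follows that $D(w)=\fl{\wt\Psi(w)}$. Moreover, \eqref{eq:local_eff} says that every $\fl{\kappa_\tau(\wt\Theta)}$ is effective. We have found a triple. The inclusion $\wt R_w\subseteq\rH^0(\wt B,\fl{\wt\Psi(w)})$ is an equality by Step 1 and Nakayama's lemma. The only choice made was that of the units in Step 2, and it changes $\wt\Psi$ by a linear function with zero reduction. So the two constructions are mutually inverse.
\end{proof}

\begin{proposition}\label{prop:equivariant}
The functors $\Def^H_R$ and $\cD$ are isomorphic.
\end{proposition}

\begin{proof}
The graded automorphisms of a deformation of $R$ which commute with $T$ and reduce to the identity form a unipotent group. So any two lifts of the action of the finite group $\Gamma$ are conjugate, and $\Def^H_R$ injects into the $\Gamma$-fixed part of $\Def^T_R$.

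The data $(B,(E_j))$ have no infinitesimal automorphisms. Hence a triple is $\Gamma$-fixed exactly when $\wt\Theta$ is invariant modulo linear functions. By averaging, $\wt\Theta$ then has a unique invariant representative, and the resulting ring carries an action of $H$. So $\Def^H_R(A)$ is the set of triples with $\wt\Theta$ invariant.

Consider such a triple. Along a wall coming from $P_j$ the kink of $\wt\Theta$ is $\wt E_j/\mu_j$. Along a wall coming from an edge of $Q_i$ of length $a$, it is an effective lift of $aZ_i$. Multiples of $Z_i$ have at most one effective lift. So this kink equals $a\wt Z_i$, where $\wt Z_i\in\Div(\wt B)_\QQ$ does not depend on the wall. Therefore
\[
\wt\Theta-\sum_j\frac{h_{P_j}}{\mu_j}\wt E_j-\sum_ih_{Q_i}\wt Z_i
\]
is $\Sigma_1$-linear and invariant. By Proposition~\ref{prop:fan} it equals $\Phi(x_i,x'_j)$ for a unique solution lifting $(D_i,E_j/2)$. By part (iii) of that proposition, $x_i$ is effective and $x'_j=\wt E_j/2$. Setting $\wt D_i=x_i$ gives an element of $\cD(A)$.

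Conversely, given an element of $\cD(A)$, define $\wt\Theta$ by lifting each term of \eqref{eq:Theta}. Its kinks satisfy the effectivity condition by Proposition~\ref{prop:fan}(ii). The two constructions are mutually inverse.
\end{proof}

\section{A K-stable quotient}\label{sec:Y}

Embed $X$ equivariantly in a projective space. Consider the finite subset of $M\smallsetminus\{0\}$ formed by the non-zero differences of the $T$-weights of the coordinates, and by the non-zero $T$-weights of $(\TT^1_R)_0$.

For a suitable large prime $\ell$ there is a $\Gamma$-stable subgroup $\Lambda\subset T$ of order $\ell$ on which all these characters are non-trivial. In case (a), take a line in $N/\ell N$ avoiding finitely many hyperplanes. In case (b), take $\ell\equiv1\pmod5$ and choose such a line inside an eigenspace of $\zeta$. This is possible for large $\ell$, because a character vanishing on an eigenspace is divisible by a prime of $\ZZ[\zeta]$ above $\ell$. Set
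\[
G=\Lambda\rtimes\Gamma,\qquad Y=X/G.
\]

\begin{lemma}\label{lem:free}
The fixed locus in $X$ of any non-trivial element of $G$ has codimension at least $r$.
\end{lemma}

\begin{proof}
A non-trivial element of $\Lambda$ has the same fixed locus as $T$. Each component of this locus embeds in $\Proj\bigoplus_kR_{kw}$ for some weight $w$, so its dimension is at most $\dim B$.

Let $g\in G$ have image $\gamma\neq1$ in $\Gamma$, and let $x$ be fixed by $g$. The weights of the sections not vanishing at $x$ form a $\gamma$-stable monoid, and every $\gamma$-orbit in $M$ has sum zero. Hence $x$ is $T$-semistable, and its orbit is closed in the semistable locus. On this orbit $g$ has finitely many fixed points, because $\gamma-1$ is an isogeny. The closed orbits are separated by the quotient map to $\Proj R^T$, which has dimension $\dim B$.
\end{proof}

\begin{lemma}\label{lem:aut}
The natural homomorphism $T^\Gamma\to\Aut(Y)$ is an isomorphism.
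\end{lemma}

\begin{proof}
It is injective since $T^\Gamma\cap G$ is trivial. Let $g\in\Aut(Y)$. It acts on $R(Y)=R^G$. By \eqref{eq:small}, the even part of $R^T$ is the subring of $R^G$ generated by the pieces of even degree $\leq m_0$, so $g$ preserves it.

Inverting the non-zero homogeneous elements of this subring and taking degree zero gives $K[M]^G$, where $K=\CC(B)$. This is the coordinate ring of $T'_K/\Gamma$, where $T'=T/\Lambda$. Thus $g$ is the composite of an automorphism $g_0$ of $K$ and a $K$-automorphism of $T'_K/\Gamma$.

The geometric \'etale fundamental group of the smooth locus of $T'_K/\Gamma$ is $\widehat{\ZZ}^r\rtimes\Gamma$. The subgroup $\widehat{\ZZ}^r$ is characteristic, as all elements outside it have finite order. So our $K$-automorphism lifts to an automorphism of the variety $T'_{\overline K}$ which normalises $\Gamma$. This lift is a lattice automorphism $g_1$ followed by a translation. Since it normalises $\Gamma$, the translation lies in $(T')^\Gamma\simeq T^\Gamma$. We may therefore assume that $g$ is induced by the birational automorphism $g_0\times g_1$ of $B\times T'$.

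This map acts on rational pluri-anticanonical forms, permutes their weights by $g_1$, and preserves $R^G$. Hence $g_1$ preserves $\square$. So $g_1\in\Gamma$ by the choice of $Q_0$, and we may take $g_1=1$.

Now $g_0$ preserves $R_{(m,u)}\omega^{-m}$ whenever $u\neq0$ is trivial on $\Lambda$. By \eqref{eq:small}, $g_0$ is a regular automorphism of $B$, and it preserves $\Delta+\Theta(u)$ for all rational $u\in\square\smallsetminus\{0\}$. By homogeneity it preserves every $\Theta(u)$, and hence the kinks $E_j/\mu_j$. So $g_0$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
By Lemmas~\ref{lem:quotient} and \ref{lem:free}, $Y$ is Fano and $\DefqG{Y}\simeq\Def^G_R$. It is K-stable by Proposition~\ref{prop:polystable}, Lemma~\ref{lem:aut} and \S\ref{sec:Kstab}.

The forgetful map $\Def^H_R\to\Def^G_R$ is bijective on tangent spaces by the choice of $\Lambda$, and it is injective on obstruction spaces. So it is smooth and identifies the hulls. By Proposition~\ref{prop:equivariant}, the common hull is that of $\cD$.

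Finally, $T^\Gamma$ commutes with $G$ and acts on every $H$-equivariant deformation of $R$. So every automorphism of $Y$ extends to the miniversal deformation over the identity of the base. As $Y$ has no infinitesimal automorphisms, this deformation is universal. Hence the action on the hull is trivial.
\end{proof}

\section{A rational surface}\label{sec:surface}

\begin{theorem}\label{thm:surface}
For $I$ as in Theorem~\ref{thm:main}, there is a divisor system of type II on a rational surface whose functor $\cD$ is prorepresented by $\CC\pow{x_1,\dots,x_s}/I$.
\end{theorem}

The proof takes up this section. We may assume $s\geq1$. Choose finitely many generators of $I$ with integer coefficients, and let $\mathcal A$ be the set of exponents of the monomials appearing in them. These monomials are non-constant and belong to $\sqrt I$, because $\sqrt I$ is a proper monomial ideal. Choose $\nu\geq2$ such that
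\begin{equation}\label{eq:nu}
|\alpha|\leq\nu\quad\text{and}\quad(x^\alpha)^{\nu+1}\in I\qquad\text{for all }\alpha\in\mathcal A,
\end{equation}
and put $k=s\nu$.

\subsection{The surface and its boundary}
Start with $\PP^1\times\PP^1$, with coordinates $(z,y)$. For a primitive vector $(p,q)$ we write $B_{p,q}$ for the toric divisor along which $z^iy^h$ has order $pi+qh$, and also for its strict transforms. The surface $B$ is obtained by the following blow-ups.
\begin{enumerate}[label=(B\arabic*)]
\item Perform toric blow-ups over the corners other than $(0,0)$, until the fan contains the rays
\[
(\nu,-1),\quad(\nu,-\nu-1),\quad(-\nu,-1),\quad(-\nu,\nu-1),\quad(-1,c)\ \text{ for }0\leq c\leq\nu.
\]
\item Blow up $k$ times the point $z=0$ of the successive strict transforms of $\{y=0\}$. Write $C_j=B_{1,j}$ for $0\leq j\leq k$.
\item Blow up $\nu$ times the point $z=1$ of the successive strict transforms of $\{y=\infty\}$. The fibre over $z=1$ becomes a chain $V_0,\dots,V_\nu$, where $(1-z)^iy^h$ has order $i-ch$ along $V_c$.
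\item Blow up the point $(0,1)$. Let $W$ be the exceptional curve, and let $W'$ be the strict transform of $\{y=1\}$.
\end{enumerate}
For $1\leq i\leq k$ let $C_{\geq i}=C_i+\dots+C_k$, which is the total transform of the $i$-th exceptional curve of (B2). Let $F_i$ be the fibre over $z=0$ minus $C_{\geq i}$.

The curves $B_{p,q}$ form an anticanonical cycle $\partial B$. We set
\[
E_0=C_0+C_1+\dots+C_k,
\]
and we take the remaining components of $\partial B$ as the other divisors $E_j$. Note that $E_0$ is treated as a single divisor, so its nodes may be smoothed.

An automorphism preserving every $E_j$ preserves the ruling by $z$, and each component of its three reducible fibres. So it comes from an element of the torus of $\PP^1\times\PP^1$ which fixes $(0,1)$ and $(1,\infty)$. Hence it is the identity.

\begin{lemma}\label{lem:positivity}
There are positive multiples $\mu_j$ of $4$ such that $\sum_jE_j/\mu_j$ is nef and big, and has degree zero exactly on the curves $C_1,\dots,C_{k-1}$ and $V_1,\dots,V_{\nu-1}$. Moreover, condition (3) of Definition~\ref{def:system} holds for the collection $(Z_i)$ consisting of the divisors $E_j$, $C_{\geq i}$, $F_i$, $V_c$ and $W'$.
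\end{lemma}

\begin{proof}
Let $\theta$ be a rational function on $\RR^2$ which is linear on the cones of the fan produced by (B1) and (B2), and consider the divisor $\sum_v\theta(v)B_v$. Its degree on $B_v$ is the kink of $\theta$ along $v$, diminished by $\theta(v)$ if $v=(1,0)$ and by $\nu\theta(v)$ if $v=(0,-1)$.

Put $\theta(p,q)=p$ on the cone spanned by $(1,0)$ and $(1,k)$. Extend $\theta$ to the half-plane $p\geq0$ so that it has kink $2$ along $(1,0)$, along $(1,k)$, and along every ray with $p>0>q$. Then $\theta$ is positive on all rays of this half-plane. Since $\theta(0,1)+\theta(0,-1)>0$, we can extend it to $p\leq0$ with positive kinks along the rays with $p<0$. Now add a large multiple of $\max\{-p,0\}$.

The resulting divisor has positive coefficients, which are equal on the components of $E_0$. It has degree zero on $C_1,\dots,C_{k-1}$ and positive degree on the other components of $\partial B$. So it is nef and big. Any other curve of degree zero is disjoint from $\partial B$, hence lies in a fibre of $z$, hence is one of $V_1,\dots,V_{\nu-1}$. Rescaling gives the $\mu_j$. Choosing $K_B=-\partial B$, we have $L=\sum_jE_j/\mu_j$.

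The divisor
\[
Z^-=\sum_{i=1}^k(k+1-i)C_{\geq i}+\sum_{c=1}^\nu(\nu+1-c)(V_c+\dots+V_\nu)
\]
has degree $-1$ on all the curves contracted by the semiample divisor $L$. So $L-\varepsilon Z^-$ is ample for small $\varepsilon>0$.

Finally, let $f=(y-1)^{k+1}(1-z)^a/(yz)$ with $a\gg0$. This function has a pole along every component of $\partial B$, and the order of the pole along $C_j$ is $j+1$. It vanishes along $W'$ and the $V_c$, and to order $k$ along $W$. So $\dv(f)-\sum_iF_i$ has coefficient $-(k+1)$ on every $C_j$, and coefficient $0$ on $W$. For small rational $\varepsilon>0$, the divisor $Z^+=L+\varepsilon\dv(f)$ is therefore a non-negative combination of the $E_j$, $F_i$, $V_c$ and $W'$. The divisor $\Delta+Z^+=\partial B+\varepsilon\dv(f)$ has simple normal crossing support and coefficients less than $1$.
\end{proof}

Each of the divisors $Z_i$ has negative definite support, so $h^0(B,mZ_i)=1$ for all $m\geq1$. All divisors in this section are supported on the simple normal crossing curve $\partial B+W+W'+\sum V_c$.

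\subsection{Deformations of $B$}
As the first divisors $D_i$ of our system we take $W$, all the $F_i$, all the $V_c$, and the $C_j$ with $\nu\nmid j$. These divisors, together with the $E_j$, will be called the \emph{frame}.

\begin{lemma}\label{lem:frame}
The functor of deformations of $B$ with effective lifts of the frame is prorepresented by $\CC\pow{x_1,\dots,x_s}$. The deformation with parameters $x_i\in\frakm$ is obtained by keeping (B1), (B3), (B4) constant, and taking $z=t_1,\dots,z=t_k$ as the centres of (B2). Here the sequence $(t_1,\dots,t_k)$ consists of $\nu$ copies of $x_1$, then $\nu$ copies of $x_2$, and so on. All the $Z_i$ lift, and $\wt C_{\geq i}+\wt F_i$ is the fibre over $z=t_i$.
\end{lemma}

\begin{proof}
Every deformation of the blow-up of a smooth surface at a point is the blow-up of a deformation of that surface along a section. Effective divisors descend. If such a divisor has degree $1$ on the exceptional curve, then its image contains the centre. If it has degree $0$, then it is the pull-back of its image.

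Apply this repeatedly to $(\wt B,(\wt E_j))$. We arrive at $\PP^1_A\times\PP^1_A$ with four rulings, which we normalise to $z=0,\infty$ and $y=0,\infty$. The centres of (B1) are the intersections of boundary divisors. The centres of (B2), (B3) and (B4) lie on the transforms of $\{y=0\}$, $\{y=\infty\}$ and $\{z=0\}$ respectively. The divisor $\wt E_0$ imposes no condition on the centres $t_1,\dots,t_k\in\frakm$ of (B2), since it is a total transform at those steps. The remaining torus action normalises, in a unique way, the centre of (B4) to $y=1$ and the first centre of (B3) to $z=1$. Conversely, all such choices of centres give deformations of $(B,(E_j))$.

For $0<j<k$, the curve $C_j$ lifts if and only if the $(j+1)$-th centre lies on the $j$-th exceptional divisor, that is, $t_j=t_{j+1}$. Likewise, all the $V_c$ lift if and only if all the centres of (B3) are at $z=1$. The divisors $C_{\geq i}$, $F_i$, $W$ and $W'$ always lift, as total transforms of exceptional divisors or as residual parts of rulings through the centres. All these lifts are unique by \S\ref{sec:divisors}.
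\end{proof}

\subsection{Imposing the equations}
Let $Z$ be an integral combination of the frame which is effective on $B$, and let $\wt Z$ be the same combination of the lifts. The effective lifts of $Z$ are the divisors $\wt Z+\dv(g)$, where $g\in\rH^0(\wt B,\wt Z)$ has reduction $1$ and is taken up to a constant.

So adding $Z$ to the list of the $D_i$ amounts to introducing an \emph{unknown} function $g$ with \emph{pole bound} $Z$. A relation $\prod g_i^{c_i}=1$ among unknowns, up to a constant, is the relation $\sum c_i(\wt D_i-\wt Z^{(i)})=0$, where $Z^{(i)}$ is the pole bound of $g_i$. Such relations are allowed in Definition~\ref{def:system}.

The \emph{curves at infinity} are the $B_{p,q}$ with $p<0$ or $q<0$, and $V_1,\dots,V_\nu$. They belong to the frame, and their complement is the preimage of $\Aff^2$. An unknown whose pole bound is supported at infinity is a polynomial in $A[z,y]$; we call it a \emph{polynomial unknown}. If $B_{p,q}$ is at infinity, then a Laurent polynomial has no pole along it exactly when all its monomials $z^iy^h$ satisfy $pi+qh\geq0$.

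Below we specify the pole bound of each unknown along a few curves at infinity. Along the other curves at infinity the bound is a sufficiently large integer. This will impose no condition, because each unknown is determined by a formula whose pole orders are bounded independently of $A$.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Steps 1 to 3 are carried out for every $\alpha\in\mathcal A$.

\smallskip
\emph{Step 1: producing the monomial $x^\alpha$.} Let $a=|\alpha|$. Choose $J\subseteq\{1,\dots,k\}$ containing $\alpha_i$ indices from the $i$-th block, so that $\prod_{j\in J}t_j=x^\alpha$. Introduce an unknown $g_\alpha$ with pole bound
\[
Z=\sum_{j\in J}F_j-W+Z_\infty.
\]
Here $Z_\infty$ is supported at infinity, with coefficient $1$ on $B_{0,-1}$, coefficient $0$ on $B_{-1,0}$ and $V_a$, and large coefficients otherwise.

We claim that $h^0(B,Z)=1$. A section has the form $f_0(z)+f_1(z)y$ with $f_0,f_1\in\CC[z^{-1}]$. It has no pole along $C_k$, so $f_0$ is constant. It has a pole of order at most $a$ along $C_0$ and no pole along $V_a$, so $f_1$ is a constant multiple of $(1-z)^az^{-a}$. Its pole along $W$ has order less than $a$, so $f_1=0$.

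Hence $Z$ has at most one effective lift. One is given by
\[
g_\alpha=1-x^\alpha y\,\frac{(1-z)^a}{\prod_{j\in J}(t_j-z)}.
\]
Indeed, away from the curves at infinity we have $\dv(y)=\wt B_{0,1}+\sum_j\wt C_{\geq j}$. By Lemma~\ref{lem:frame}, both summands of $g_\alpha$ are then sections of $\wt Z+\wt W$. Moreover the numerator $\prod_{j\in J}(t_j-z)-x^\alpha y(1-z)^a$ vanishes at $(0,1)$, and hence along $\wt W$. So $g_\alpha$ is determined, and this step imposes no condition on $x$.

\smallskip
\emph{Step 2: removing the denominator.} For $0\leq c\leq\nu$ introduce a polynomial unknown $g_{\alpha,c}$ with at most a simple pole along $B_{0,-1}$, and with no pole along $B_{-1,c}$ or $V_c$. These conditions say precisely that, up to a constant,
\[
g_{\alpha,c}=1-\xi_c\,y(1-z)^c\qquad\text{with }\xi_c\in\frakm.
\]
Introduce a further polynomial unknown equal to $g_{\alpha,0}^{-1}$, with a pole of order at most $\nu$ along $B_{0,-1}$. It exists if and only if $\xi_0^{\nu+1}=0$.

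Next introduce an unknown equal to $g_\alpha/g_{\alpha,0}$. Its pole bound is $\sum_{j\in J}F_j$ plus a divisor at infinity not containing $B_{-\nu,-1}$. The only condition is the absence of a pole along $B_{-\nu,-1}$. Since the $t_j$ are nilpotent in $A$, the quotient lies in $A[z^{-1},y]$, and the condition says that its monomials $z^iy^h$ satisfy $i\leq-h/\nu$.

The part of the quotient with $i=0$ is $(1-x^\alpha y)/(1-\xi_0y)$. So the condition forces $\xi_0=x^\alpha$. Conversely, if $\xi_0=x^\alpha$ and $\xi_0^{\nu+1}=0$, then all non-constant monomials have $i\leq-1$ and $h\leq\nu$, and the condition holds.

\smallskip
\emph{Step 3: copying the coefficient.} For $1\leq c\leq\nu$ introduce a polynomial unknown equal to $g_{\alpha,c}/g_{\alpha,0}$, with no pole along $B_{\nu,-1}$. Its monomials must satisfy $i\geq h/\nu$. As in Step 2, this is equivalent to $\xi_c=\xi_0$.

So far all unknowns are determined by $x$, with
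\[
g_{\alpha,c}=1-x^\alpha y(1-z)^c,
\]
and the only conditions imposed are $(x^\alpha)^{\nu+1}=0$ for $\alpha\in\mathcal A$.

\smallskip
\emph{Step 4: adding monomials.} For $1\leq h\leq\nu$, the binomial coefficient $\binom{ch}{h}$ is a polynomial of degree $h$ in $c$ which vanishes at $c=0$. These $\nu$ polynomials are linearly independent as functions on $\{1,\dots,\nu\}$. So there are integers $n_1,\dots,n_\nu$ with
\[
\sum_cn_cc\neq0,\qquad\sum_cn_c\binom{ch}{h}=0\quad\text{for }2\leq h\leq\nu.
\]
Let $f=\sum_\alpha b_\alpha x^\alpha$ be one of the chosen generators of $I$, and put $\Pi_f=\prod_{\alpha,c}g_{\alpha,c}^{b_\alpha n_c}$. Then
\[
\log\Pi_f=-\sum_{h=1}^\nu\frac{y^h}{h}\Bigl(\sum_\alpha b_\alpha x^{h\alpha}\Bigr)\Bigl(\sum_cn_c(1-z)^{ch}\Bigr).
\]
The coefficient of $(zy)^h$ in this polynomial is zero for $h\geq2$. For $h=1$ it is a non-zero integer multiple of $f(x)$.

Introduce two polynomial unknowns $g'_f,g''_f$ with $g'_fg''_f=\Pi_f$. We require that $g'_f$ has no pole along $B_{-\nu,\nu-1}$, and that $g''_f$ has no pole along $B_{\nu,-\nu-1}$. Equivalently, the monomials $z^iy^h$ of $\log g'_f$ satisfy $i\leq h-h/\nu$, and those of $\log g''_f$ satisfy $i\geq h+h/\nu$.

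These two sets of monomials have only the constant in common, and neither contains $zy$. Together they contain every monomial with $h\leq\nu$ and $i\neq h$. Hence $g'_f$ and $g''_f$ exist if and only if $f(x)=0$, and they are then unique up to constants.

\smallskip
After doing this for every generator, $\cD(A)$ is the set of $x\in\frakm^s$ at which the generators of $I$ and the monomials $(x^\alpha)^{\nu+1}$ vanish. By \eqref{eq:nu}, $\cD$ is prorepresented by $\CC\pow{x_1,\dots,x_s}/I$. The system is of type II by Lemmas~\ref{lem:positivity} and \ref{lem:frame}.
\end{proof}

\section{Final proofs}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:realisation} to the system of Theorem~\ref{thm:surface}, with a lattice as in case (b) of \S\ref{sec:fan}. In that case $T^\Gamma$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
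Let $B=(\PP^1)^d$ with $d\geq1$. Take as the $E_j$ the fibres over $0,1,\infty$ of each projection, with $\mu_j$ equal to $4,2,2$ respectively. Only the identity preserves all the $E_j$, and $(B,(E_j))$ has no non-trivial deformations. The divisor $L$ has multidegree $(\frac14,\dots,\frac14)$.

Let $\Xi\sim_\QQ L$ be effective. Under a general one-parameter subgroup of the torus, $4\Xi$ degenerates to a toric divisor with coefficients at most $1$. So $(B,4\Xi)$ is log canonical, by lower semicontinuity of the log canonical threshold. Since $\Delta+\Xi\leq\frac34\sum_jE_j+\frac14(4\Xi)$, the pair $(B,\Delta+\Xi)$ is log canonical.

Let $z$ be the first coordinate and let $E_1=\{z=0\}$. Take $D_i=E_1$ for $1\leq i\leq s$. For each minimal generator $x^\alpha$ of $I$ take $D_\alpha=(|\alpha|-1)E_1$, with the relation
\[
\sum_i\alpha_iD_i-D_\alpha=E_1.
\]
This is a system of type I. The effective lifts of $D_i$ are the divisors $\{z=x_i\}$ with $x_i\in\frakm$. The relation determines $\wt D_\alpha$. This divisor is effective if and only if $z$ divides $\prod_i(z-x_i)^{\alpha_i}$, that is, $x^\alpha=0$. So $\cD$ is prorepresented by $\CC\pow{x_1,\dots,x_s}/I$.

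Now apply Theorem~\ref{thm:realisation}, with $(d,r)=(1,3)$ if $n=4$, and with $(d,r)=(n-4,4)$ if $n\geq5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $Y$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:monomial}, and let $\widehat R$ be the hull of $\DefqG{Y}$. The formal neighbourhood of $[Y]$ is $[\Spf\widehat R/\Aut(Y)]$ in the K-moduli stack, and $\Spf\widehat R^{\Aut(Y)}$ in the K-moduli space. The group acts trivially on $\widehat R$, which proves (i). Taking $n=4$ and $I=(x_1^2)$ proves (iii).

For (ii), write $A=\QQ[x_1,\dots,x_s]/I$ with $\sqrt I=(x_1,\dots,x_s)$, and apply Theorem~\ref{thm:main}. The point $[Y]$ is open because $\widehat R=A\otimes_\QQ\CC$ is artinian, and it is closed because $Y$ is K-stable. As $\Aut(Y)$ is trivial, its connected component is $\Spec(A\otimes_\QQ\CC)$ in both the stack and the space.
\end{proof}

\end{document}
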